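\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the Steklov estimate for Krein systems]
{A short proof of the Steklov estimate for Krein systems with a Muckenhoupt weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexis proved that if $w\in A_2(\R)$ and $w-1\in L^1(\R)+L^2(\R)$, then the
solutions of the Krein system generated by $w$ stay within bounded
$L^p_w$-distance of the exponentials, for some $p>2$. We give a short proof of
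his theorem. It includes the exponents below $2$, the growth of the range of $p$
as $[w]_{A_2}\to1$, and the quantitative bound for nearly constant weights. The
problem is rewritten as a fixed point equation for a self-adjoint strict
contraction of $L^2_w$, which remains a strict contraction of $L^p_w$ by the
Riesz--Thorin theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $w$ be a weight on $\R$ with $w-1\in L^1(\R)+L^2(\R)$. Krein's theory
\cite{Krein,DenSurvey} attaches to the measure $w\,d\lambda/2\pi$ a family of
functions
\begin{equation}\label{defP}
 P(r,\lambda;w)=e^{i\lambda r}-\int_0^r b_r(t)e^{i\lambda t}\,dt,
 \qquad r\ge0,\quad b_r\in L^2(0,r),
\end{equation}
whose definition we recall in Section~\ref{sec:krein}. They solve the Krein
differential system, and they play on the line the role that orthogonal
polynomials play on the unit circle. For $w=1$ they are the exponentials
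$e^{i\lambda r}$.

\begin{Prob}[Steklov problem for Krein systems]
Find conditions on $w$ under which, for some $p>2$, the family
$\{P(r,\cdot\,;w)\}_{r\ge0}$ is bounded in $L^p_w(\Delta)$ for every compact
$\Delta\subset\R$.
\end{Prob}

On the circle, the corresponding bound was obtained by Nazarov for
$w,w^{-1}\in L^\infty$ (see \cite{Den}), by Denisov and Rush \cite{DR} for
$w,w^{-1}\in\mathrm{BMO}$, and by Alexis, Aptekarev and Denisov \cite{AAD} for
weights in the Muckenhoupt class $A_2$.

\begin{Def}
For $1<p<\infty$, the class $A_p=A_p(\R)$ consists of the weights for which
\[
 [w]_{A_p}=\sup_J\,\avg{w}_J\,\avg{w^{-1/(p-1)}}_J^{\,p-1}
\]
is finite. Here $J$ runs over bounded intervals, and $\avg{\cdot}_J$ is the mean
over $J$.
\end{Def}

Alexis \cite{Alexis} carried the $A_2$ result over to Krein systems. Our purpose
is to give a simpler proof of his main theorem.

\begin{Thm}[Alexis]\label{main}
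Let $w\in A_2$ and $w-1=u_1+u_2$, where $u_j\in L^{p_j}(\R)$ and
$1\le p_1\le p_2\le2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a function $\epsilon(\gamma)\in(0,\frac12)$, tending to $\frac12$
as $\gamma\to1$, such that if $[w]_{A_2}\le\gamma$, $p\ge p_2$ and
$|\frac1p-\frac12|<\epsilon(\gamma)$, then
\[
 \sup_{r\ge0}\|P(r,\lambda;w)-e^{i\lambda r}\|_{L^p_w}<\infty .
\]
\item For each $p\in(1,\infty)$ there is $\tau_0(p)\in(0,1)$ such that if
$\tau=[w]_{A_2}-1\le\tau_0(p)$ and $p\ge p_2$, then
\[
 \sup_{r\ge0}\|P(r,\lambda;w)-e^{i\lambda r}\|_{L^p_w}\lesssim_p
 \tau^{\frac{p-p_2}{2p}}
 \Bigl(\tau^{\frac{p_2-p_1}{2}}\|u_1\|_{L^{p_1}}^{p_1}
 +\|u_2\|_{L^{p_2}}^{p_2}\Bigr)^{1/p}.
\]
\end{enumerate}
\end{Thm}

Since $w$ is locally integrable, part (a) answers the Steklov problem for these
weights. The wording of (b) in \cite{Alexis} also admits $p=p_2=1$. The proof
there does not cover that value, and Remark~\ref{p=1} shows that the inequality
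is false for it.

The only earlier proof we know is that of \cite{Alexis}, which follows
\cite{AAD}. It inverts an operator $I-Q$, with $Q$ skew-adjoint for $p=2$, by
adding $Q$ in many small portions and applying Stein's interpolation theorem to
an analytic family of inverses at every stage. Nearly constant weights are
handled by a continuity theorem for weighted operators, and exponents below $2$
by analytic continuation in $1/p$.

We need none of these steps. Let $R$ be the Fourier multiplier equal to $1$ on
$[0,r]$ and to $-1$ elsewhere, and let $R^*$ be its adjoint in $L^2_w$. The
functions $f=P-e^{i\lambda r}$ and $g=(w^{-1}-1)e^{i\lambda r}$ satisfy
\[
 (I+R^*R)f=(I+R^*)g .
\]
The operator on the left is positive. If $M$ bounds the norm of $R$ on $L^2_w$,
then $I-(I+R^*R)/(1+M^2)$ has norm at most $1-M^{-2}$ there. Its norm is
therefore below $1$ on $L^p_w$ for $p$ near $2$, and one Neumann series gives
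$f$. As $[w]_{A_2}\to1$ we may let $M\to1$, so the same series reaches any given
$p\in(1,\infty)$. What remains is to estimate $g$, and one elementary inequality
does this for both parts of the theorem.

Several ideas are borrowed. The use of the orthogonality of $P$, the reduction to
the norm of $g$, and the Calder\'on--Zygmund splitting at height $\sqrt\tau$ come
from \cite{Alexis}. The joint use of the Fourier projection and its weighted
adjoint comes from \cite{DR,AAD}, and is akin to the method of Kerzman and Stein
\cite{KS}. Interpolating a strict $L^2$ contraction is the device of Meyers
\cite{Meyers} and Gr\"oger \cite{Groger} for elliptic equations, and of Nazarov
for bounded weights. Interpolation with change of measure was applied to nearly
constant weights by Pattakos and Volberg \cite{PV}. Our contribution is the
equation for $I+R^*R$, which makes the contraction argument work for every $A_2$
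weight, together with the short proof of Lemma~\ref{weight}.

\subsection{Questions left aside}
We make no attempt to find the best $\epsilon(\gamma)$. Upper bounds for the
analogous quantity on the circle are given in \cite{AAD}. The remainder estimates
of \cite{Alexis} are separate results and are not discussed here.

\subsection{Organization of the paper}
Section~\ref{sec:krein} defines $P$ and derives its orthogonality.
Section~\ref{sec:tools} collects the classical facts that we use. In
Section~\ref{sec:main} we state two lemmas and deduce Theorem~\ref{main} from
them. They are proved in Sections~\ref{sec:weight} and~\ref{sec:invert}.

\subsection{Notation}
We write $L^p=L^p(\R)$ and $L^p_w=L^p(\R,w\,d\lambda)$, with complex scalars, and
$p'=p/(p-1)$. The inner product of $L^2_w$ is $\avg{\cdot,\cdot}_w$. The space of
bounded functions with compact support is $L^\infty_c$. We put
$e_r(\lambda)=e^{i\lambda r}$ and, for $h\in L^1+L^2$,
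\[
 \widehat h(t)=\frac1{2\pi}\int_\R h(\lambda)e^{-i\lambda t}\,d\lambda .
\]
The relation $A\lesssim_pB$ means $A\le CB$ with $C$ depending only on $p$.

\section{Krein systems and orthogonality}\label{sec:krein}

The accelerant of $w$ is $H(x)=\widehat{(w-1)}(-x)\in L^2_{\rm loc}$. The function
$b_r$ in \eqref{defP} is the solution in $L^2(0,r)$ of the resolvent equation
\begin{equation}\label{resolvent}
 b_r(t)+\int_0^r b_r(x)H(x-t)\,dx=H(r-t),\qquad 0<t<r .
\end{equation}
In the notation of \cite{DenSurvey,Alexis}, it is $\Gamma_r(r,\cdot)$. The
solution exists and is unique, because the left side is given by a compact
perturbation of the identity whose quadratic form
$\frac1{2\pi}\|\int_0^r b(t)e^{i\lambda t}dt\|_{L^2_w}^2$ is positive for
$b\ne0$. We use nothing else about Krein systems.

Fix $r>0$ and write $P=P(r,\cdot\,;w)$. Let $R$ be the operator on $L^2$ with
Fourier multiplier $2\chi_{[0,r]}-1$. It is unitary, and $R^2=I$.

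\begin{Lem}\label{orth}
The function $f=P-e_r$ belongs to $L^2\cap L^2_w$ and satisfies $Rf=f$. Moreover,
\[
 \int_\R(wP-e_r)\,\overline{(k+Rk)}\,d\lambda=0\qquad\text{for all }k\in L^\infty_c .
\]
\end{Lem}

\begin{proof}
By \eqref{defP}, $\widehat f=-b_r\chi_{[0,r]}$. Hence $Rf=f$ and
$f\in L^2\cap L^\infty$. Since $w-1\in L^1+L^2$, this gives $f\in L^2_w$ and
\[
 F:=wP-e_r=f+(w-1)f+(w-1)e_r\in L^1+L^2 .
\]
On $(0,r)$, the three summands have Fourier transforms $-b_r(t)$,
$-\int_0^rb_r(x)H(x-t)\,dx$ and $H(r-t)$. So \eqref{resolvent} says that
$\widehat F=0$ there. As $k+Rk=2\int_0^r\widehat k(t)e^{i\lambda t}dt$, the
integral in the lemma equals $4\pi\int_0^r\widehat F\,\overline{\widehat k}\,dt=0$,
by Fubini's theorem for the $L^1$ part of $F$ and Plancherel's for the $L^2$
part.
\end{proof}

\section{Classical facts about weights}\label{sec:tools}

Besides the Riesz--Thorin theorem, we use the following four results.

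\begin{enumerate}[label=(F\arabic*)]
\item\label{HMW} \emph{Hunt--Muckenhoupt--Wheeden} \cite{HMW},
\cite[Ch.~V]{Stein}. If $1<q<\infty$ and $[v]_{A_q}\le K$, the Hilbert transform
$\mathcal H$ is bounded on $L^q_v$ by a constant depending only on $q$ and $K$.

\item\label{RH} \emph{Reverse H\"older inequality} \cite[Ch.~V]{Stein}. For each
$\gamma\ge1$ there are $s>1$ and $C$ such that $\avg{v^s}_J\le C\avg{v}_J^s$ for
all $J$, whenever $[v]_{A_2}\le\gamma$.

\item\label{JN} \emph{John--Nirenberg} \cite[Ch.~IV]{Stein}. There is an absolute
$c>0$ such that if $\beta>0$ and $\avg{|\phi-\avg\phi_J|}_J\le\beta$ for all $J$,
then $\avg{\exp(c|\phi-\avg\phi_J|/\beta)}_J\le2$ for all $J$.

\item\label{SW} \emph{Stein--Weiss} \cite{SW}. A linear operator with norm at most
$1$ on $L^2$ and at most $C$ on $L^2_v$ has norm at most $C^{\vartheta}$ on
$L^2_{v^\vartheta}$, for $0\le\vartheta\le1$.
\end{enumerate}

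The multiplier of $R$ is $-\sgn(t)\sgn(t-r)$, so
$R=\mathcal H\,e_r\,\mathcal H\,e_{-r}$. By \ref{HMW}, there are constants
$C(q,K)\ge1$, independent of $r$, such that
\begin{equation}\label{Rbound}
 \|R\|_{L^q_v\to L^q_v}\le C(q,K)\qquad\text{whenever }[v]_{A_q}\le K .
\end{equation}
Here $R$ is extended from $L^\infty_c$ by continuity. The extensions agree on
common domains, since the truncations $h\chi_{\{|\lambda|\le n,\ |h|\le n\}}$
converge to $h$ in each of these spaces that contains $h$. In particular $R^2=I$
on $L^2_w$ for $w\in A_2$. From now on $R^*$ denotes the adjoint of $R$ in
$L^2_w$.

We shall measure $w$ by how large a power of it lies in $A_2$. The next lemma is
standard; for the $\mathrm{BMO}$ bound in its proof, compare \cite{Korey}.

\begin{Lem}\label{powers}
\textup{(i)} If $[w]_{A_2}\le\gamma$, then $[w^s]_{A_2}\le K$ for some $s>1$ and
$K$ depending only on $\gamma$.

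\textup{(ii)} If $[w]_{A_2}=1+\tau>1$, then $[w^s]_{A_2}\le4$ for
$s=c/\sqrt\tau$, with $c$ as in \ref{JN}.
\end{Lem}

\begin{proof}
For (i), apply \ref{RH} to $w$ and to $w^{-1}$. For (ii), put $\phi=\log w$. Since
$\cosh t\ge1+t^2/2$,
\[
 1+\tau\ge\avg{w}_J\avg{w^{-1}}_J
 =\frac1{|J|^2}\int_J\int_J\cosh(\phi(x)-\phi(y))\,dx\,dy
 \ge1+\avg{|\phi-\avg\phi_J|^2}_J .
\]
So \ref{JN} applies with $\beta=\sqrt\tau$, and
$\avg{w^s}_J\avg{w^{-s}}_J\le\avg{e^{s|\phi-\avg\phi_J|}}_J^2\le4$.
\end{proof}

\section{The Steklov estimate: proof of Theorem \ref{main}}\label{sec:main}

In both of the following lemmas we assume that
\begin{equation}\label{sK}
 s>1\qquad\text{and}\qquad[w^s]_{A_2}\le K .
\end{equation}

\begin{Lem}[Size of the data]\label{weight}
Let $w-1=u_1+u_2$ be as in Theorem~\ref{main}. If $p_2\le p\le1+s$, then
\[
 \|w^{-1}-1\|_{L^p_w}^p\lesssim_pK\sum_{j=1}^2s^{p_j-p}\|u_j\|_{L^{p_j}}^{p_j}.
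\]
\end{Lem}

\begin{Lem}[Contraction]\label{contract}
Let $2<q\le1+s$ and $|\frac1p-\frac12|=\theta(\frac12-\frac1q)$ with
$0\le\theta<1$. Put
\[
 M=C(2,K)^{1/s},\qquad N=\max\{C(q,K),C(q',K)\},\qquad
 \rho=(1-M^{-2})^{1-\theta}N^{2\theta},
\]
and suppose that $\rho<1$. If $f\in L^2_w$ and $g\in L^2_w\cap L^p_w$ satisfy
\begin{equation}\label{eq}
 (I+R^*R)f=(I+R^*)g,
\end{equation}
then $\|f\|_{L^p_w}\le\frac N{1-\rho}\|g\|_{L^p_w}$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $r>0$, since $P(0,\cdot\,;w)=1$. We may also assume
$\tau=[w]_{A_2}-1>0$, since otherwise $w$ is constant, hence equal to $1$, and
$P=e_r$.

Suppose that $s,K,q,p$ are as in \eqref{sK} and Lemma~\ref{contract}, with
$\rho<1$ and $p\ge p_2$. Put $f=P-e_r$ and $g=(w^{-1}-1)e_r$. Both $2$ and $p$ lie
in $[p_2,1+s]$, so $g\in L^2_w\cap L^p_w$ by Lemma~\ref{weight}. Since
$w(f-g)=wP-e_r$, Lemma~\ref{orth} gives $\avg{f-g,k+Rk}_w=0$ for all
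$k\in L^\infty_c$, that is, $(I+R^*)f=(I+R^*)g$. As $f=Rf$, this is \eqref{eq}.
The two lemmas now yield
\begin{equation}\label{master}
 \sup_{r\ge0}\|P-e_r\|_{L^p_w}\lesssim_p
 \frac N{1-\rho}\Bigl(K\sum_{j=1}^2s^{p_j-p}\|u_j\|_{L^{p_j}}^{p_j}\Bigr)^{1/p}.
\end{equation}
It remains to choose the parameters.

\smallskip
\emph{Arbitrary $\gamma$.} Take $s,K$ from Lemma~\ref{powers}(i), and let $q=1+s$.
Then $M$ and $N$ depend only on $\gamma$, and $\rho\to1-M^{-2}<1$ as
$\theta\to0$. So \eqref{master} holds for all $p\ge p_2$ in a neighbourhood of $2$
that depends only on $\gamma$.

\smallskip
\emph{Small $\tau$.} Fix $\eta\in[0,\frac12)$, and choose $q=q(\eta)>2$ so that
$\theta_0=\eta/(\frac12-\frac1q)<1$. By Lemma~\ref{powers}(ii) we may take $K=4$
and $s=c/\sqrt\tau$. Then $N$ depends only on $\eta$, while $s\to\infty$ and
$M\to1$ as $\tau\to0$. Hence there is $\tau_1(\eta)\in(0,1)$ such that
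\[
 q\le1+s\quad\text{and}\quad(1-M^{-2})^{1-\theta_0}N^2\le\tfrac12
 \qquad\text{for }\tau\le\tau_1(\eta).
\]
For such $\tau$, \eqref{master} holds with $\rho\le\frac12$ whenever $p\ge p_2$ and
$|\frac1p-\frac12|\le\eta$. Taking $\eta=|\frac1p-\frac12|$ and substituting
$s=c/\sqrt\tau$ in \eqref{master}, we obtain (b).

\smallskip
Finally, let $E(\gamma)$ be the supremum of those $\epsilon\in(0,\frac12)$ for
which the conclusion of (a) holds for all the weights in question with
$[w]_{A_2}\le\gamma$. The first choice of parameters shows that $E(\gamma)>0$. The
second shows that $E(\gamma)\ge\eta$ when $\gamma\le1+\tau_1(\eta)$. Thus (a)
holds with $\epsilon(\gamma)=E(\gamma)/\gamma$ for $\gamma>1$.
\end{proof}

\begin{Rmk}\label{p=1}
Part (b) fails for $p=p_1=p_2=1$. Let $w=1+\delta\chi_{[0,1]}$ with $\delta>0$
arbitrarily small, so that $\tau\le\delta$ and $w-1\in L^1$. Then $H$ is
continuous and $|H|\le H(0)=\delta/2\pi$. If $0<rH(0)<\frac12$, equation
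\eqref{resolvent} shows that $b_r$ is continuous on $[0,r]$, that
$|b_r|\le2H(0)$, and that $|b_r(r)-H(0)|\le2rH(0)^2<H(0)$. So the Fourier
transform $-b_r\chi_{[0,r]}$ of $P-e_r$ has a jump at $r$, and
$P-e_r\notin L^1=L^1_w$.
\end{Rmk}

\section{Proof of Lemma \ref{weight}}\label{sec:weight}

Put
\[
 \alpha=\frac1{4s},\qquad G=\{|u_1|>\alpha\}\cup\{|u_2|>\alpha\},\qquad
 D=\sum_{j=1}^2\alpha^{-p_j}\|u_j\|_{L^{p_j}}^{p_j}.
\]
By Chebyshev's inequality, $|G|\le D$. It suffices to show that
$\int_\R|w-1|^pw^{1-p}\lesssim_pKs^{-p}D$.

Outside $G$ we have $|w-1|\le\frac1{2s}\le\frac12$ and
$|u_j|^p\le\alpha^{p-p_j}|u_j|^{p_j}$. Therefore
\[
 \int_{\R\setminus G}|w-1|^pw^{1-p}
 \le4^p\int_{\R\setminus G}(|u_1|^p+|u_2|^p)\le(4\alpha)^pD=s^{-p}D .
\]
Also $|\log w|\le2|w-1|\le1/s$ outside $G$, so that $w^{\pm s}\ge1/e$ there.

On $G$ we use the pointwise bound
\begin{equation}\label{pointwise}
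 |w-1|^pw^{1-p}\le(2p/s)^p\,(w^s+w^{-s}).
\end{equation}
To check it, let $t=|\log w|$ and $m=\max\{1,p-1\}\le\min\{s,p\}$. The left side is
at most $(1-e^{-t})^pe^{mt}$. If $s\le2m$, this is at most
$e^{st}\le(2p/s)^pe^{st}$. If $s>2m$, it is at most
$t^pe^{st/2}\le(2p/s)^pe^{st}$.

Consider the maximal dyadic intervals $J$ with $|J\cap G|>|J|/4$. They are
disjoint, they cover almost all of $G$ by Lebesgue's density theorem, and their
total length is at most $4|G|$. Maximality, applied to the parent of $J$, gives
$|J\cap G|\le|J|/2$. Hence $\avg{w^{\mp s}}_J\ge1/(2e)$, and \eqref{sK} gives
$\avg{w^{\pm s}}_J\le2eK$. Summing over $J$,
\[
 \int_G(w^s+w^{-s})\le16eK|G|\le16eKD .
\]
Together with \eqref{pointwise}, this proves the lemma.\qed

\section{Inverting \texorpdfstring{$I+R^*R$}{I+R*R}: proof of Lemma \ref{contract}}
\label{sec:invert}

In this section $\|\cdot\|_p$ is the norm of $L^p_w$. For an operator $T$ on
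$L^2_w$, we write $\|T\|_p$ for the best constant in $\|Th\|_p\le C\|h\|_p$,
$h\in L^2_w\cap L^p_w$.

The operator $R$ has norm $1$ on $L^2$ and norm at most $C(2,K)$ on $L^2_{w^s}$. By
\ref{SW}, $\|R\|_2\le M$. Next, $q>q'\ge1+1/s$, so H\"older's inequality gives
\[
 [w]_{A_q}\le[w]_{A_{q'}}\le[w]_{A_{1+1/s}}\le[w^s]_{A_2}^{1/s}\le K .
\]
By \eqref{Rbound} and duality, $R$ and $R^*$ have norm at most $N$ on both $L^q_w$
and $L^{q'}_w$. By the Riesz--Thorin theorem, $\|R^*\|_p\le N$ as well.

Now rewrite \eqref{eq} as
\[
 f=Sf+h,\qquad\text{where}\quad
 S=\frac{M^2I-R^*R}{1+M^2},\quad h=\frac{(I+R^*)g}{1+M^2}.
\]
Since $M,N\ge1$, we have $\|h\|_p\le N\|g\|_p$. From $R^2=I$ and $\|R\|_2\le M$ we
get $M^{-1}\|k\|_2\le\|Rk\|_2\le M\|k\|_2$ for all $k\in L^2_w$. In other words,
$M^{-2}I\le R^*R\le M^2I$. Thus $S$ is self-adjoint and nonnegative on $L^2_w$,
and
\[
 \|S\|_2\le\frac{M^2-M^{-2}}{1+M^2}=1-M^{-2},\qquad
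 \max\{\|S\|_q,\|S\|_{q'}\}\le\frac{M^2+N^2}{1+M^2}\le N^2 .
\]
The Riesz--Thorin theorem, applied between $2$ and $q$ if $p\ge2$ and between $2$
and $q'$ if $p<2$, gives
\[
 \|S\|_p\le(1-M^{-2})^{1-\theta}N^{2\theta}=\rho<1 .
\]
Because $f\in L^2_w$ and $\|S\|_2<1$, we have $f=\sum_{n\ge0}S^nh$ in $L^2_w$. The
series also converges in $L^p_w$, necessarily to the same function. Hence
\[
 \|f\|_p\le\sum_{n\ge0}\rho^n\|h\|_p\le\frac N{1-\rho}\|g\|_p ,
\]
as claimed.\qed

\end{document}
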